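\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bR}{{\bf R}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bF}{{\bf F}}
\newcommand{\cS}{{\cal S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\qed}{\hfill$\Box$}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\title{The Exact Coherence Threshold for\\ $\ell_1$ Separation in Several Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signal built from a few elements of each of $L$ orthonormal bases can be
taken apart by $\ell_1$ minimization, provided the number of elements is
small compared with the reciprocal of the mutual coherence $\mu$. For two
bases the threshold is $(\sqrt2-1/2)/\mu$, which Feuer and Nemirovski showed
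to be sharp in 2003. For three or more bases, sufficient conditions have been
available since the same year, without a matching converse.

We show that for every $L\ge3$ the threshold is
$\frac{L-1}{2L-3}\cdot\frac1\mu$. This exceeds the bound of Gribonval and
Nielsen, and it is attained with equality by real mutually unbiased bases. We
also determine the worst case for each way of dividing the nonzeros among the
bases, and the threshold for $\ell_q$ minimization, $0<q<1$. The converse
statements come from one construction. Basis elements are clustered on lines
of a finite net, the lines are put in general position, and the clusters
cancel in pairs where the lines cross.
\end{abstract}

\noindent{\bf Key Words.} Basis Pursuit. Mutual Coherence. Null Space
Property. Mutually Unbiased Bases. Nets. Hadamard Matrices.

\section{Introduction}

A recording may contain clicks, steady tones and chirps at once. Each kind of
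content has a short expansion in a basis of its own, and one would like to
obtain all three expansions from their sum. The standard method pools the
bases and minimizes the $\ell_1$ norm of the coefficients. The standard
guarantee says that this works when the bases are incoherent and the
expansions are short enough.

How short is enough? For two kinds of content the answer has long been known.
Here we give the answer for any number.

\subsection{Bases and Coherence}

Let $\bF$ be $\bR$ or $\bC$. Let $\Phi_1,\dots,\Phi_L$ be $N\times N$ matrices
whose columns $(\phi_{l,i})_i$ form orthonormal bases of $\bF^N$, and put
$\Phi=[\Phi_1,\dots,\Phi_L]$. The {\it mutual coherence} is
\[
 \mu=\max_{l\ne l'}\max_{i,j}|\langle\phi_{l,i},\phi_{l',j}\rangle| .
\]
Always $\mu\ge N^{-1/2}$. When equality holds, the bases are called {\it
mutually unbiased}. A coefficient vector $\alpha=(\alpha_1,\dots,\alpha_L)$ has
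one block for each basis, and $\norm{\alpha}_0$ counts its nonzero entries.

\subsection{A Worst-Case Separation Problem}

We observe $f=\Phi\alpha$ and solve the Basis Pursuit problem \cite{CDS98}
\[
 (\mbox{\sc BP})\qquad \min\norm{\beta}_1\quad\mbox{subject to}\quad\Phi\beta=f .
\]
We say that $\alpha$ is {\it recovered} if it is the unique minimizer. All the
components $\Phi_l\alpha_l$ are then found exactly.

\begin{definition}
The {\em coherence threshold} for $L$ bases is the largest $c$ such that, in
every dimension and for every choice of $L$ orthonormal bases, each $\alpha$
with $\norm{\alpha}_0<c/\mu$ is recovered.
\end{definition}

For $L=2$ the threshold is $\sqrt2-1/2$ \cite{EB02,FN03}. To our knowledge, it
has not been determined for any $L\ge3$.

\subsection{Main Result}

Put
\[
 c_L=\frac{L-1}{2L-3}.
\]

\begin{theorem}{\sc Exact Threshold.}\label{thm:main}
Let $L\ge3$.
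\begin{itemize}
\item[{\rm(i)}] For any $L$ orthonormal bases of $\bF^N$, every $\alpha$ with
$\norm{\alpha}_0<c_L/\mu$ is recovered.
\item[{\rm(ii)}] For infinitely many $N$ there are $L$ mutually unbiased bases
of $\bR^N$ and a vector $\alpha$ with $\norm{\alpha}_0=c_L/\mu$ which is not
recovered. For the same bases, some $\alpha'$ with
$\norm{\alpha'}_0=c_L/\mu+1$ is not even a minimizer. Both $\alpha$ and
$\alpha'$ are the unique sparsest representations of their signals.
\end{itemize}
\end{theorem}

So the threshold is $c_L$, and it does not improve if we insist on bases
which are as incoherent as their dimension permits.

\subsection{Extensions}

Suppose we know how the nonzeros are divided among the bases. For
$0\le t_1\le\dots\le t_L$, set
\begin{equation}\label{eq:K}
 K(t)=(1+t_1)\sum_{l=2}^L\frac{t_l}{1+t_l}
     =(1+t_1)\sum_{l=1}^L\frac{t_l}{1+t_l}-t_1 .
\end{equation}
Gribonval and Nielsen \cite{GN03} proved that if $K(t)<1/2$, then every
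$\alpha$ with $\norm{\alpha_l}_0\le t_l/\mu$ for all $l$ is recovered. Their
condition is also necessary.

\begin{theorem}{\sc Exact Region.}\label{thm:region}
Let $L\ge2$, and let $t$ be rational with $K(t)\ge1/2$. For infinitely many
$N$ there are $L$ mutually unbiased bases of $\bR^N$ and a vector $\alpha$,
with $\norm{\alpha_l}_0\le t_l/\mu$ for all $l$, which is not recovered.
\end{theorem}

We can also change the penalty to $\sum|\beta_{l,i}|^q$, where $0<q\le1$.
Write $m(s)=s/(1-s)$. Call a pair of vectors $s,t\in\bR^L$ {\it
$q$-admissible} if
\begin{equation}\label{eq:adm}
 0\le s_l<1,\quad\sum_l s_l=1,\quad 0\le t_l\le m(s_l),\quad
 \sum_l\big(2t_l-m(s_l)\big)(1-s_l)^q\ge0 .
\end{equation}
No ordering of the $t_l$ is assumed here. Let $c_L(q)$ be the infimum of
$\sum_l t_l$ over all such pairs.

\begin{theorem}{\sc Nonconvex Penalties.}\label{thm:q}
Let $L\ge2$ and $0<q\le1$. The coherence threshold for $\ell_q$ minimization
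is $c_L(q)$, and it is unchanged if only real mutually unbiased bases are
allowed. Moreover, $c_L(q)<L/(2L-2)$.
\end{theorem}

A representation with fewer than $\frac{L}{2L-2}\cdot\frac1\mu$ nonzeros is
the unique sparsest one \cite{GN03}. Thus no fixed $q>0$ finds all these
representations, even for two bases.

\subsection{Earlier Work}

Donoho and Huo \cite{DH01} proved recovery in two bases when
$\norm{\alpha}_0<(1+1/\mu)/2$. This bound was later shown to hold in every
dictionary \cite{DE03,GN03}. For two bases, Elad and Bruckstein \cite{EB02}
raised the constant to $\sqrt2-1/2$, and Feuer and Nemirovski \cite{FN03}
showed that it can be raised no further.

For $L$ bases, Gribonval and Nielsen \cite{GN03} obtained the constant
$\sqrt2-1+\frac1{2(L-1)}$. It falls below the general constant $1/2$ once
$L\ge7$. The table compares the better of these two with $c_L$.
\begin{center}
\begin{tabular}{l|ccccc}
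$L$ & 3 & 4 & 5 & 6 & 7\\ \hline
earlier $\ell_1$ constant & .6642 & .5809 & .5392 & .5142 & .5000\\
exact $\ell_1$ constant $c_L$ & .6667 & .6000 & .5714 & .5556 & .5455\\
uniqueness constant $L/(2L-2)$ & .7500 & .6667 & .6250 & .6000 & .5833
\end{tabular}
\end{center}
Tropp \cite{Tro04} carried these sufficient conditions over to greedy
algorithms. Versions for blocks that are not orthonormal appear in
\cite{KDB12,LZ19}, and $\ell_q$ penalties are studied in \cite{GN07}.

The converse results we know of for $L\ge3$ concern the {\it spark}, the
least number of linearly dependent columns of $\Phi$. Gribonval and Nielsen
bounded it below by $\frac{L}{L-1}\cdot\frac1\mu$ and asked whether that is
tight. Shen, Yu, Shen and Li \cite{SYSL21} attained the bound with $L=2^j+1$
bases, and Zhang and Ge \cite{ZG24} gave further constructions. These examples
show failure at the level of the last row of the table. They leave open what
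happens below it, where a sparsest representation is unique and $\ell_1$
minimization might still miss it.

\subsection{Theorem \ref{thm:main} in Context, and Outline}

\begin{itemize}
\item {\it Sufficiency.} Part (i) is the easier half. It follows by optimizing
the criterion $K(t)<1/2$ of \cite{GN03}, once one notices that for $L\ge3$ the
worst case lies on the boundary $t_1=0$.
\item {\it Unequal Masses.} A dependency of least size spreads its $\ell_1$
mass equally over the bases. The dependency which defeats $\ell_1$
minimization puts half of its mass in one basis. Our main contribution is to
realize {\it every} rational division of the mass, with equality in the
coherence estimates.
\item {\it Ingredients.} We use the construction of unbiased bases from nets
due to Wocjan and Beth \cite{WB05}, with a separate Hadamard matrix for each
line. On a line we use a form of the Dirac comb \cite{DS89}. Related uses of
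designs to produce dependencies among frame elements appear in
\cite{BCHO17,FMT12,SYSL21}.
\end{itemize}

Section \ref{sec:conc} reduces recovery to a concentration bound for null
vectors. Section \ref{sec:nets} introduces the geometry, and Section
\ref{sec:null} constructs the extremal null vectors. Section \ref{sec:thr}
deduces the theorems, and Section \ref{sec:disc} gives further consequences.
Proofs of the auxiliary inequalities are collected in Section
\ref{sec:proofs}.

\section{Recovery and Concentration}\label{sec:conc}

\subsection{An Upper Bound on Concentration}

Let $\cS=(\cS_1,\dots,\cS_L)$ consist of one index set for each basis.

\begin{definition}
The {\em joint concentration} on $\cS$ is
\[
 \kappa(\cS)=\max\{\norm{1_{\cS}h}_1:\ \Phi h=0,\ \norm{h}_1=1\}.
\]
\end{definition}

The following form of the null space property is standard; see
\cite{DH01,GN03}, and \cite{DK13} for this form of the error estimate.

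\begin{proposition}\label{prop:nsp}
Let $\kappa=\kappa(\cS)$. If $\kappa<1/2$, then every solution $\alpha^\star$
of {\sc (BP)} with $f=\Phi\alpha$ obeys
\[
 \norm{\alpha^\star-\alpha}_1\le\frac{2\,\norm{1_{\cS^c}\alpha}_1}{1-2\kappa}.
\]
If $\kappa\ge1/2$, some vector supported in $\cS$ is not recovered.
\end{proposition}

We bound $\kappa$ through the {\it cluster coherence} of Donoho and Kutyniok
\cite{DK13},
\[
 \mu_c(\cS_l)=\max_{l'\ne l}\max_j\sum_{i\in\cS_l}
 |\langle\phi_{l,i},\phi_{l',j}\rangle|\ \le\ \mu\cdot\#\cS_l .
\]

\begin{lemma}\label{lem:K}
If $t_1\le\dots\le t_L$ and $\mu_c(\cS_l)\le t_l$ for all $l$, then
$\kappa(\cS)\le\min\{1,K(t)\}$.
\end{lemma}

With $t_l=\mu\cdot\#\cS_l$ this gives back the criterion of \cite{GN03}. The
next lemma converts it to a bound on the total number of nonzeros.

\begin{lemma}\label{lem:opt}
If $L\ge3$, $0\le t_1\le\dots\le t_L$ and $\sum_l t_l<c_L$, then $K(t)<1/2$.
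\end{lemma}

\subsection{What the Converse Requires}

Let $\Phi h=0$ and $\norm{h}_1=1$, and write $s_l=\norm{h_l}_1$. Each
$s_l<1$, because a basis is linearly independent. Multiplying by $\Phi_l^*$
gives
\begin{equation}\label{eq:block}
 h_l=-\sum_{l'\ne l}\Phi_l^*\Phi_{l'}h_{l'} ,
\end{equation}
and therefore
\begin{equation}\label{eq:cap}
 \norm{h_l}_\infty\le\mu(1-s_l),\qquad \norm{h_l}_0\ge m(s_l)/\mu .
\end{equation}
Since $m$ is convex, we obtain the spark bound of \cite{GN03}:
\begin{equation}\label{eq:spark}
 \mu\norm{h}_0\ \ge\ \sum_l m(s_l)\ \ge\ L\cdot m(1/L)=\frac{L}{L-1}.
\end{equation}

\begin{definition}
A null vector $h$ is {\em saturated, with masses $s$}, if for each $l$ the
block $h_l$ has exactly $m(s_l)/\mu$ nonzero entries, all equal to
$\mu(1-s_l)$.
\end{definition}

Saturation is a rigid requirement. By (\ref{eq:block}), it forces any two
participating elements from different bases to have inner product exactly
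$-\mu$. Nevertheless it can be arranged for any rational masses.

\begin{proposition}\label{prop:sat}
Let $L\ge2$. Let $a_1,\dots,a_L\ge0$ be integers, at least two of them
positive, and put $A=\sum_l a_l$ and $s_l=a_l/A$. There are $L$ mutually
unbiased bases of $\bF^{r^2}$ having a saturated null vector with masses $s$,
in each of the following cases:
\begin{itemize}
\item[{\rm(i)}] $\bF=\bC$, for every sufficiently large $r$ divisible by all
the numbers $A-a_l$;
\item[{\rm(ii)}] $\bF=\bR$, for infinitely many multiples $r$ of any
prescribed positive integer $M$.
\end{itemize}
\end{proposition}

Note that $\mu=1/r$ here. The next two sections prove this proposition.

\section{Incidence Geometry Viewpoint}\label{sec:nets}

\subsection{Nets and Hadamard Matrices}

An {\it $L$-net of order $r$} is a set $X$ of $r^2$ points together with $L$
partitions of $X$, called {\it directions}. Each direction consists of $r$ {\it
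lines} of $r$ points, and two lines of different directions meet in exactly one
point. Such a net is equivalent to $L-2$ mutually orthogonal Latin squares of
order $r$.

A {\it Hadamard matrix} over $\bF$ is a square matrix with entries of modulus
one and orthogonal columns. Its rows are then orthogonal too. The property
survives tensor products, and multiplication of rows or columns by scalars of
modulus one. Over $\bC$, the Fourier matrix is an example of every order.

We use two classical existence theorems.
\begin{itemize}
\item[(E1)] For each $L$, there is an $L$-net of every sufficiently large
order (Chowla, Erd\H{o}s and Straus \cite{CES60}).
\item[(E2)] For each integer $n\ge1$, there is a real Hadamard matrix of order
$2^un$ for every sufficiently large $u$ (Seberry \cite{Seb76}).
\end{itemize}

\subsection{Bases Carried by Lines}\label{sec:bases}

Identify $\bF^{r^2}$ with the functions on $X$. For each line $\ell$, choose a
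Hadamard matrix $H_\ell$ of order $r$ with rows indexed by the points of
$\ell$. Divide its columns by $\sqrt r$ and extend them by zero off $\ell$. We
call the resulting $r$ vectors the {\it atoms on $\ell$}.

Let $\Phi_l$ consist of the atoms on all lines of direction $l$. These lines
partition $X$, so $\Phi_l$ is an orthonormal basis. The supports of two atoms
from different bases share exactly one point, so their inner product has
modulus $1/r$. Hence the bases are mutually unbiased \cite{WB05}, {\it however
the matrices $H_\ell$ are chosen}.

\subsection{A Small Example}

The plan is to select a few lines, and to choose $H_\ell$ so that a cluster
of atoms on each selected line adds up to a function living only at its
crossings with the other selected lines.

Take $L=3$ and $X=({\bf Z}/6{\bf Z})^2$, with directions given by the level
sets of $x$, $y$ and $x+y$. Select the four lines
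\[
 x=0,\qquad x=1,\qquad y=0,\qquad x+y=3 .
\]
They cross at five points, each lying on two of them. The first two lines have
two crossings each, and the last two have three each.

On six points, a comb with two teeth is a sum of three sinusoids, and a comb
with three teeth is a sum of two. After permuting and changing the signs of the
rows of the Fourier matrix, we may put the teeth at the crossings, with
opposite signs on the two lines through each crossing. The four combs then
cancel. This gives a null vector for three unbiased bases of $\bC^{36}$, with
six entries $1/12$ in the first block and two entries $1/8$ in each of the
others. Half of its mass sits on $4=c_3/\mu$ entries.

\section{Construction of Saturated Null Vectors}\label{sec:null}

Keep the notation of Proposition \ref{prop:sat}, and put $b_l=A-a_l\ge1$.
Until Section \ref{sec:order} we assume the following.
\begin{itemize}
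\item[(H)] $r\ge A^2$, and an $L$-net of order $r$ exists. Each $b_l$ divides
$r$, and Hadamard matrices over $\bF$ exist in the orders $b_l$ and
$n_l=r/b_l$.
\end{itemize}

\subsection{Selecting the Lines}

\begin{lemma}\label{lem:lines}
One can select $a_l$ lines of direction $l$, for $l=1,\dots,L$, so that no
point lies on three selected lines.
\end{lemma}

\noindent{\bf Proof.} Select the lines one at a time. At each step fewer than
$A$ lines have been chosen, and they have at most $\binom A2$ crossing points.
Each crossing point lies on exactly one line of the direction now required. So
fewer than $A+\binom A2\le r$ lines of that direction are already chosen or
pass through a crossing point. Take any other one. \qed

\medskip
For a selected line $\ell$ of direction $l$, let $P_\ell$ be the set of points
where it meets other selected lines. It misses those of its own direction, and
it meets the others at distinct points. Thus $\#P_\ell=b_l$.

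\subsection{The Cluster on One Line}

\begin{lemma}\label{lem:comb}
Let $r=nb$, and suppose Hadamard matrices over $\bF$ exist in orders $n$ and
$b$. Let $\ell$ be a set of $r$ points. Let $\eps$ be a function on $\ell$
with values $\pm1$ on a set $P$ of $b$ points, and zero elsewhere. Then some
Hadamard matrix over $\bF$, with rows indexed by $\ell$, has $n$ columns whose
sum is $n\eps$.
\end{lemma}

\noindent{\bf Proof.} Take a Hadamard matrix $F$ of order $n$ and rescale its
columns $F_1,\dots,F_n$ so that its first row consists of ones. The other rows
are orthogonal to the first, so $\sum_jF_j=ne_1$. Take a Hadamard matrix $G$ of
order $b$, with rows indexed by $P$, and rescale its rows so that its first
column is $G_1=\eps|_P$.

Identify $\ell$ with $\{1,\dots,n\}\times P$ in such a way that $p\in P$
corresponds to $(1,p)$. Then $F\otimes G$ is Hadamard, and its columns
$F_j\otimes G_1$, $1\le j\le n$, sum to $ne_1\otimes G_1=n\eps$. \qed

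\subsection{Joining the Clusters}

Let $\ell$ be a selected line of direction $l$. Each $p\in P_\ell$ lies on
exactly one other selected line, of direction $l'\ne l$ say. Put
$\eps_\ell(p)=1$ if $l<l'$ and $\eps_\ell(p)=-1$ if $l>l'$, and let $\eps_\ell$
vanish on $X\setminus P_\ell$. The two lines through a crossing give it
opposite signs, so
\begin{equation}\label{eq:cancel}
 \sum_{\ell\ \rm selected}\eps_\ell=0 .
\end{equation}

Choose $H_\ell$ by Lemma \ref{lem:comb}, with $\eps=\eps_\ell$. On unselected
lines use any Hadamard matrix of order $r$; a tensor product supplies one.
Form the mutually unbiased bases of Section \ref{sec:bases}.

Each selected line of direction $l$ now carries a cluster of $n_l$ atoms whose
sum is $n_l\eps_\ell/\sqrt r$. Define $h$ by giving each atom in that cluster
the coefficient
\[
 \frac1{An_l}=\frac{b_l}{Ar}=\frac{1-s_l}{r},
\]
and giving the coefficient zero to atoms in no cluster. By (\ref{eq:cancel}),
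\[
 \Phi h=\frac1{A\sqrt r}\sum_{\ell\ \rm selected}\eps_\ell=0 .
\]
The block $h_l$ has $a_ln_l=ra_l/(A-a_l)=r\,m(s_l)$ nonzero entries. Since
$\mu=1/r$, the vector $h$ is saturated with masses $s$.

\subsection{Choosing the Order}\label{sec:order}

It remains to satisfy (H). Over $\bC$, it holds by (E1) for all large $r$
divisible by every $b_l$.

Over $\bR$, first multiply all the $a_l$ by a large power of two. This does
not change $s$, and by (E2) it makes each $b_l$ the order of a real Hadamard
matrix. Then take $r=2^uM\prod_lb_l$. Each $n_l$ is $2^u$ times a fixed
integer, so (E1) and (E2) give (H) for all large $u$. Proposition
\ref{prop:sat} is proved. \qed

\section{The Thresholds}\label{sec:thr}

\subsection{Total Sparsity: Theorem \ref{thm:main}}

For (i), let $\cS$ be the support of $\alpha$, put $t_l=\mu\norm{\alpha_l}_0$,
and number the bases so that the $t_l$ increase. Lemmas \ref{lem:K} and
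\ref{lem:opt} give $\kappa(\cS)<1/2$, and Proposition \ref{prop:nsp} applies.

For (ii), use Proposition \ref{prop:sat}(ii) with
\begin{equation}\label{eq:a}
 (a_1,\dots,a_L)=(L-1,1,\dots,1).
\end{equation}
Then $s_1=1/2$, while for $l\ge2$ we have $s_l=1/(2L-2)$ and
$\norm{h_l}_0=r/(2L-3)$. The vectors
\[
 \alpha=(0,h_2,\dots,h_L)\qquad\mbox{and}\qquad\alpha-h=(-h_1,0,\dots,0)
\]
represent the same signal, and both have $\ell_1$ norm $1/2$. So $\alpha$ is
not recovered, and $\norm{\alpha}_0=c_Lr$.

Form $\alpha'$ by adjoining to $\alpha$ one nonzero entry of $h_1$. Then
$\norm{\alpha'}_1>1/2>\norm{\alpha'-h}_1$, so $\alpha'$ is not a minimizer.
Finally,
\[
 \frac{L}{L-1}-2c_L=\frac{L-2}{(L-1)(2L-3)}>0 .
\]
For large $r$, (\ref{eq:spark}) therefore excludes nonzero null vectors with at
most $2(c_Lr+1)$ nonzeros. Hence $\alpha$ and $\alpha'$ are uniquely
sparsest. \qed

\subsection{Sparsity Basis by Basis: Theorem \ref{thm:region}}

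We prove more: {\it for every rational $t\ne0$, the bound of Lemma \ref{lem:K}
is attained by real mutually unbiased bases and sets with
$\#\cS_l\le t_l/\mu$.} The theorem then follows from Proposition
\ref{prop:nsp}.

Put $p_l=t_l/(1+t_l)$, so that $m(p_l)=t_l$. We apply Proposition
\ref{prop:sat}(ii), with $M$ a common denominator of the $t_l$.

If $\sum_lp_l\ge1$, take $s_l=p_l/\sum_{l'}p_{l'}\le p_l$. Then
$\norm{h_l}_0\le rt_l$. With $\cS$ the support of $h$ we get $\kappa(\cS)=1$.

If $\sum_lp_l<1$, take $s_l=p_l$ for $l\ge2$ and $s_1=1-\sum_{l\ge2}p_l$. Then
$p_1<s_1<1$, so $h_1$ has more than $rt_1$ nonzeros. Let $\cS_1$ consist of
$rt_1$ of them, and for $l\ge2$ let $\cS_l$ be the support of $h_l$. Then
$\#\cS_l=rt_l$ for all $l$, and
\[
 \norm{1_\cS h}_1=rt_1\cdot\frac{1-s_1}{r}+(1-s_1)=K(t).
\]
This proves the claim. \qed

\subsection{Nonconvex Penalties: Theorem \ref{thm:q}}

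We need two lemmas. The second says that a null vector which is not saturated
can do no more harm than a saturated one.

\begin{lemma}\label{lem:strict}
For $L\ge2$ and $0<q\le1$ we have $c_L(q)<L/(2L-2)\le1$.
\end{lemma}

\begin{lemma}\label{lem:q}
Let $h\ne0$ be a null vector, and suppose that $T=\mu\sum_l\#\cS_l\le1$ and
\begin{equation}\label{eq:qfail}
 \sum_{\cS}|h_{l,i}|^q\ge\sum_{\cS^c}|h_{l,i}|^q .
\end{equation}
Then $T\ge c_L(q)$.
\end{lemma}

Suppose $\alpha$, with support $\cS$, is not the unique $\ell_q$ minimizer. Let
$\alpha+h$ be another representation whose penalty is no larger. The inequality
$|x+y|^q\le|x|^q+|y|^q$ gives (\ref{eq:qfail}). By the two lemmas, this cannot
happen when $\mu\norm{\alpha}_0<c_L(q)$.

Conversely, let $c>c_L(q)$, and take a $q$-admissible pair with $\sum t_l<c$.
We may assume the last inequality in (\ref{eq:adm}) is strict. Indeed, it is
already strict if $t_l=m(s_l)$ for all $l$, and otherwise we can increase some
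$t_l$ slightly. By continuity we may then take $s$ and $t$ rational.

Let $h$ be given by Proposition \ref{prop:sat}(ii), with every $rt_l$ an
integer. Let $\cS_l$ consist of $rt_l$ indices in the support of $h_l$. Then
\[
 \sum_{\cS}|h_{l,i}|^q-\sum_{\cS^c}|h_{l,i}|^q
 =r^{1-q}\sum_l\big(2t_l-m(s_l)\big)(1-s_l)^q>0 .
\]
Thus $1_\cS h$ has fewer than $c/\mu$ nonzeros, while $-1_{\cS^c}h$ represents
the same signal with a smaller penalty. \qed

\section{Discussion}\label{sec:disc}

\subsection{Further Consequences}

Our results concern the worst case over all choices of bases. A particular
dictionary may do better, and the unbiased examples occur in special
dimensions. Within that scope, several variants follow directly.

\begin{itemize}
\item {\it Every Small Coherence.} Fix $L\ge3$. Let $k_L(\nu)$ be the least
sparsity of an unrecovered vector, over all unions of $L$ orthonormal bases
with coherence at most $\nu$. For all sufficiently small $\nu$,
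\[
 c_L/\nu\ \le\ k_L(\nu)\ <\ c_L/\nu+(L-1)^2 .
\]
For the upper bound use (\ref{eq:a}) in Proposition \ref{prop:sat}(i), with $r$
the least multiple of $(L-1)(2L-3)$ which is at least $1/\nu$. The same bounds
hold over $\bR$. To see this, view $\bC^N$ as $\bR^{2N}$ and replace each atom
$\phi$ by the pair $\phi,\sqrt{-1}\,\phi$. The coherence does not increase, and
the real vector $h$ still gives a dependency.

\item {\it Greedy Algorithms.} The condition $K(t)<1/2$ also ensures that
Orthogonal Matching Pursuit selects only correct atoms \cite{Tro04}. By Lemma
\ref{lem:opt} it does so below $c_L/\mu$. In Theorem \ref{thm:main}(ii), the
signal $f=-\Phi_1h_1$ has inner product of modulus at most $\mu/2$ with every
atom. Equality holds for the atoms in the support of $h_1$, none of which
occurs in $\alpha$. So at sparsity $c_L/\mu$ the first greedy choice can be
wrong.

\item {\it Tight Frames.} Suppose the $\Phi_l$ are Parseval frames, and that
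one minimizes $\sum_l\norm{\Phi_l^*f_l}_1$ subject to $\sum_lf_l=f$. If
$\sum_lg_l=0$, the vectors $h_l=\Phi_l^*g_l$ again satisfy (\ref{eq:block}).
The proof of Lemma \ref{lem:K} uses nothing else, so it bounds their
concentration as well. For two frames the bound is $(1+t_1)t_2/(1+t_2)$, to be
compared with $\max\{t_1,t_2\}$ in \cite{DK13}. By Section \ref{sec:thr}, no
better bound in terms of the cluster coherences is possible.
\end{itemize}

\subsection{Reading the Result as an Uncertainty Principle}

Suppose signals $g_1,\dots,g_L$, not all zero, add up to zero, and that $g_l$
has $k_l$ nonzero coefficients in $\Phi_l$. By (\ref{eq:cap}),
\[
 \sum_{l=1}^L\frac{\mu k_l}{1+\mu k_l}\ \ge\ 1 .
\]
This inequality is due to Gribonval and Nielsen \cite{GN03}. For $L=2$ it is
the relation $k_1k_2\ge\mu^{-2}$ of \cite{DS89,EB02}, where Dirac combs give
equality. Proposition \ref{prop:sat} supplies the analogous extremals for all
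$L$: every rational point $(\mu k_1,\dots,\mu k_L)$ of the boundary surface is
attained. The symmetric point shows that the spark bound (\ref{eq:spark}) is
attained for every $L$. The point $(1,\frac1{2L-3},\dots,\frac1{2L-3})$ gives
the $\ell_1$ threshold.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Results from Section \ref{sec:conc}}

\subsubsection{Proof of Proposition \ref{prop:nsp}}

Put $h=\alpha^\star-\alpha$. By minimality and the triangle inequality,
\[
 \norm{\alpha}_1\ge\norm{\alpha+h}_1\ge
 \norm{1_\cS\alpha}_1-\norm{1_\cS h}_1+\norm{1_{\cS^c}h}_1-\norm{1_{\cS^c}\alpha}_1 .
\]
Since $\Phi h=0$, it follows that
\[
 (1-2\kappa)\norm{h}_1\le\norm{1_{\cS^c}h}_1-\norm{1_\cS h}_1
 \le2\norm{1_{\cS^c}\alpha}_1 .
\]
If $\kappa\ge1/2$, take a null vector $h$ attaining $\kappa$. Then
$-1_{\cS^c}h$ differs from $1_\cS h$, represents the same signal, and has no
larger norm. \qed

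\subsubsection{Proof of Lemma \ref{lem:K}}

Let $\Phi h=0$ and $\norm{h}_1=1$. Put $s_l=\norm{h_l}_1$ and
$z_l=\norm{1_{\cS_l}h_l}_1$. Clearly $z_l\le s_l$. By (\ref{eq:block}),
\[
 z_l\le\sum_{l'\ne l}\sum_j|h_{l',j}|\sum_{i\in\cS_l}
 |\langle\phi_{l,i},\phi_{l',j}\rangle|\le t_l(1-s_l).
\]
Average these two bounds using $\theta_l=(1+t_1)/(1+t_l)\in(0,1]$:
\[
 z_l\le(1-\theta_l)s_l+\theta_lt_l(1-s_l)=\theta_lt_l-t_1s_l .
\]
Summing over $l$ gives $\sum_lz_l\le K(t)$, by the second form of
(\ref{eq:K}). \qed

\subsubsection{Proof of Lemma \ref{lem:opt}}

Write $n=L-1\ge2$ and $c=c_L=n/(2n-1)\le2/3$. Note that $nc/(n+c)=1/2$. The
function $x/(1+x)$ is concave and strictly increasing, and
$\sum_{l\ge2}t_l<c-t_1$. Hence $K(t)<g(t_1)$, where
\[
 g(x)=(1+x)\,\frac{n(c-x)}{n+c-x},\qquad0\le x<c .
\]
We have $g(0)=1/2$, and
\[
 \frac{g'(x)}{g(x)}=\frac1{1+x}-\frac{n}{(c-x)(n+c-x)}
 \le1-\frac{n}{c(n+c)}=1-\frac1{2c^2}\le-\frac18 .
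\]
So $g(t_1)\le1/2$. \qed

\subsection{Proofs of Results from Section \ref{sec:thr}}

\subsubsection{Proof of Lemma \ref{lem:strict}}

For small $\delta>0$ let $s_1=1/L+\delta$, $s_2=1/L-\delta$, and $s_l=1/L$ for
$l\ge3$. Put $\eta=m(1/L)/4$ and $\rho=\big((1-s_1)/(1-s_2)\big)^q$. Define
\[
 t_1=\tfrac12m(s_1)-\eta,\qquad t_2=\tfrac12m(s_2)+\rho\eta,\qquad
 t_l=\tfrac12m(s_l)\quad(l\ge3).
\]
For small $\delta$ this pair is $q$-admissible, the last sum in (\ref{eq:adm})
being zero. Also
\[
 \sum_lt_l=\frac{L}{2L-2}+O(\delta^2)-\eta(1-\rho),\qquad
 1-\rho=\frac{2qL}{L-1}\,\delta+O(\delta^2).
\]
The sum is therefore below $L/(2L-2)$ when $\delta$ is small. \qed

\subsubsection{Proof of Lemma \ref{lem:q}}

Normalize $\norm{h}_1=1$, and set
\[
 s_l=\norm{h_l}_1,\quad w_l=1-s_l,\quad m_l=m(s_l),\quad
 \tau_l=\mu\cdot\#\cS_l,\quad x_{l,i}=|h_{l,i}|/\mu .
\]
Then $0\le x_{l,i}\le w_l$ by (\ref{eq:cap}), and
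$\mu\sum_ix_{l,i}=s_l=m_lw_l$. Hypothesis (\ref{eq:qfail}) reads
$\sum_lD_l\ge0$, where
\[
 D_l=\mu\sum_{i\in\cS_l}x_{l,i}^q-\mu\sum_{i\notin\cS_l}x_{l,i}^q
    =2\mu\sum_{i\in\cS_l}x_{l,i}^q-\mu\sum_ix_{l,i}^q .
\]

We bound $D_l$ in two ways. For $0\le x\le w$, concavity gives
\[
 w^{q-1}x\ \le\ x^q\ \le\ (1-q)w^q+qw^{q-1}x\ \le\ w^q .
\]
Using these in the second and the first expression for $D_l$ respectively,
\begin{equation}\label{eq:D}
 D_l\le(2\tau_l-m_l)\,w_l^q,\qquad
 D_l\le\big((1-q)\tau_l+qm_l\big)\,w_l^q .
\end{equation}

Next we show that no $w_j$ is small. The blocks other than the $j$th have total
mass $w_j$, so H\"older's inequality gives
\[
 \sum_{l\ne j}D_l\le\mu\sum_{l\ne j}\sum_{i\in\cS_l}x_{l,i}^q
 \le T^{1-q}w_j^q\le w_j^q .
\]
With the first bound in (\ref{eq:D}) and $\tau_j\le1$, this yields
$0\le(3-m_j)w_j^q$. Hence $m_j\le3$, that is, $w_j\ge1/4$. In particular,
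\begin{equation}\label{eq:w}
 2w_j^q\ge2\cdot4^{-q}\ge1-q\qquad\mbox{for every }j,
\end{equation}
since $2\cdot4^{-q}$ is at least $1$ for $q\le1/2$ and at least $1/2$ for
$q\le1$.

Now put $t_l'=\min\{\tau_l,m_l\}$ and $e=\sum_l(\tau_l-t_l')$. Apply the first
bound in (\ref{eq:D}) when $\tau_l\le m_l$, and the second otherwise. Since
$w_l\le1$,
\[
 0\le\sum_lD_l\le\sum_l(2t_l'-m_l)\,w_l^q+(1-q)e .
\]
By (\ref{eq:spark}), $\sum_lm_l>1\ge T$. So we can choose $t_l\in[t_l',m_l]$
with $\sum_lt_l=T$, and then $\sum_l(t_l-t_l')=e$. By (\ref{eq:w}),
\[
 \sum_l(2t_l-m_l)\,w_l^q\ \ge\ \sum_l(2t_l'-m_l)\,w_l^q+(1-q)e\ \ge\ 0 .
\]
Thus $(s,t)$ is $q$-admissible, and $c_L(q)\le T$. \qed

\end{document}
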